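# Derived equivalences of quantum flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a nonzero complex number that is not a root of unity. We prove that every derived equivalence between quantum flag varieties $G_q/P_q$ is composed of a shift, a line bundle twist, and an equivalence of abelian categories preserving the structure sheaf. For simple $G$ of rank at least two and any $P$, we determine exactly which values of $q$ give equivalent categories. For full flag varieties we also recover $G$ and compute the group of derived autoequivalences.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra, let $J$ be a proper subset of its simple roots, and let $q\in\mathbb C^\times$ not be a root of unity. The quantum flag variety $X=X_q(\mathfrak g,J)$ is a noncommutative projective scheme, in the sense of Artin and Zhang [AZ], which deforms $G/P_J$. It is given by an abelian category $\operatorname{coh}X$ containing line bundles $\mathcal O(\lambda)$. Quantum projective spaces and quantum Grassmannians are examples, and $J=\emptyset$ gives the full flag variety studied by Lunts and Rosenberg [LR]. We put $D(X)=D^b(\operatorname{coh}X)$.

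Bondal and Orlov [BO] proved that a Fano variety is determined by its derived category. They also proved that its derived autoequivalences are generated by shifts, line bundles and automorphisms. The corresponding problem for quantum flag varieties is to decide when two of them are derived equivalent and to find all the equivalences. The classical proof starts by recognizing the points of the variety, and a quantum flag variety has too few points for this.

Noncommutative planes were classified up to equivalence of abelian categories by Abdelgadir, Okawa and Ueda [AOU], and Vitória [V] studied equivalences between skew projective spaces. The closest general statement is in Mizuno's preprint [M]. It asserts that derived equivalent noncommutative projective schemes with ample or anti-ample canonical bimodules have equivalent abelian categories. That statement does not describe the derived equivalences, nor say when the abelian categories are equivalent. We do not use it.

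Our main result is Theorem 4.1. For arbitrary $\mathfrak g$ and $J$, every derived equivalence between quantum flag varieties has the form
$$\mathcal F\mapsto \Psi_0(\mathcal F)(\lambda)[m],$$
where $\Psi_0$ is an equivalence of abelian categories that preserves $\mathcal O$ and takes line bundles to line bundles.

The proof recognizes line bundles rather than points. We show that the cohomology sheaves of a rigid complex with scalar endomorphisms are equivariant for the quantum group. For actions of algebraic groups such statements are well known, see [P]. Here there is no group of points to move the complex with, so we lift the Chevalley generators one at a time to a free resolution. Equivariant sheaves come from modules over the quantum parabolic subgroup, and the Serre functor then forces the image of a line bundle to have rank one.

Now let $\mathfrak g$ be simple of rank at least two. Theorem 5.1 says that, for any $J$, the categories $D(X_q(\mathfrak g,J))$ and $D(X_{q'}(\mathfrak g,J))$ are equivalent exactly when
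$$q'=q^{\pm1},\qquad\text{or}\qquad q'=-q^{\pm1}\ \text{ and }\mathfrak g\text{ has type }B_n,\ n\ge2 .$$
Necessity follows from Theorem 4.1 and an invariant of skew fields due to Alev and Dumas [AD].

For $J=\emptyset$ we solve the problem completely. By Theorem 6.1 the derived category also determines $\mathfrak g$, and
$$\operatorname{Aut}D(X)\cong\mathbb Z\times\big((\Lambda\times T)\rtimes\Sigma\big).$$
Here $\Lambda$ is the weight lattice, $T$ the maximal torus of the adjoint group, and $\Sigma$ the group of diagram automorphisms. This is a projective counterpart of Yakimov's theorem $\operatorname{Aut}U_q^+\cong T\rtimes\Sigma$ [Y], though the proof is independent of it. For $J\neq\emptyset$ we do not compute the group, and we do not decide when different pairs $(\mathfrak g,J)$ give equivalent categories.

## 2. Generalities

### 2.1. Quantum groups

All categories and functors are $\mathbb C$-linear, and functors between triangulated categories are exact. Quantum parameters are never roots of unity. Our references are [Ja], [Jo] and [L].

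Let $\Phi$ be the root system, with simple roots $\alpha_i$ ($i\in I$), Cartan matrix $(a_{ij})$ and Weyl group $W$. Let $Q\subset\Lambda$ be the root and weight lattices, $Q_+$ and $\Lambda_+$ their positive cones, and $\omega_i$ the fundamental weights. Put $\rho=\sum\omega_i$ and $\lambda^*=-w_0\lambda$. Short roots have square length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

The algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$. They satisfy the weight relations, the quantum Serre relations, and
$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.$$
The $K_i$ are grouplike, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
Modules are of type 1: $K_i$ acts on weight $\mu\in\Lambda$ by $q^{(\alpha_i,\mu)}$. The simple module of highest weight $\lambda\in\Lambda_+$ is $V(\lambda)$.

Let $\mathcal O_q$ be the Hopf algebra of matrix coefficients of the $V(\lambda)$. It is noetherian. It is a module algebra for the commuting actions $(ua)(x)=a(xu)$ and $(au)(x)=a(ux)$.

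Let $f_\lambda\in V(\lambda)^*$ be a nonzero functional vanishing on all weight spaces except the highest. The functions $x\mapsto f_\lambda(xv)$ form a left submodule $A_\lambda\cong V(\lambda)$ of $\mathcal O_q$, and $A=\bigoplus A_\lambda$ is a graded subalgebra. The highest weight vectors $c_\lambda\in A_\lambda$ with $c_\lambda(1)=1$ satisfy $c_\lambda c_\mu=c_{\lambda+\mu}$.

### 2.2. Derived categories

We use two general results.

**Proposition 2.1** ([Ch, Main Theorem]). *In a Hom-finite Krull–Schmidt triangulated category, the objects $\mathcal E$ for which $\operatorname{Hom}(\mathcal E,-)^*$ is representable form a thick subcategory. The representing object $S\mathcal E$ is an exact functor of $\mathcal E$.*

By its definition, $S$ commutes on objects with any equivalence.

A sequence $(L_n)_{n\ge 0}$ in a Hom-finite abelian category $\mathcal C$ is *ample* if, for every object $\mathcal F$ and all $n\gg0$, the map $\operatorname{Hom}(L_n,\mathcal F)\otimes L_n\to\mathcal F$ is onto, $\operatorname{Ext}^{>0}(L_n,\mathcal F)=0$, and $\operatorname{Hom}(\mathcal F,L_n)=0$.

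**Proposition 2.2** ([BO, Appendix]). *An autoequivalence of $D^b(\mathcal C)$ is isomorphic to the identity if its restriction to the full subcategory on an ample sequence is.*

## 3. Sheaves on quantum flag varieties

### 3.1.

Fix $J\subsetneq I$ and let $\Phi_J$ be the root subsystem it spans. Put
$$\Lambda_J=\bigoplus_{i\notin J}\mathbb Z\omega_i,\qquad d=|\Phi^+\setminus\Phi_J|,\qquad \kappa=\sum_{\alpha\in\Phi^+\setminus\Phi_J}\alpha .$$
Then $d>0$, and $\kappa$ lies in $\Lambda_J$ and has positive coordinates there.

Let $U_q(\mathfrak p)$ be generated by all $F_i,K_i^{\pm1}$ and by the $E_j$ with $j\in J$. A *$P$-module* is a right $U_q(\mathfrak p)$-module that is a sum of finite dimensional type 1 modules. The one-dimensional $P$-modules are the $\mathbb C_\lambda$ with $\lambda\in\Lambda_J$. The simple ones are the $V_\mu$, of lowest weight $-\mu$, with $\mu$ dominant for $\Phi_J$.

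We use the equivariant description of $X$ given by Backelin and Kremnizer [BK1], [BK2].

**Definition 3.1.** A *sheaf* on $X=X_q(\mathfrak g,J)$ is a left $\mathcal O_q$-module with a $P$-module structure such that $(am)u=(au_1)(mu_2)$. It is *coherent* if it is finitely generated over $\mathcal O_q$.

For a sheaf $\mathcal F$ and a $P$-module $V$, the product $\mathcal F\otimes V$ is a sheaf under the diagonal action of $P$. We put
$$\mathcal L(V)=\mathcal O_q\otimes V,\qquad \mathcal F(\lambda)=\mathcal F\otimes\mathbb C_{-\lambda},\qquad \mathcal O=\mathcal L(\mathbb C).$$
The $\mathcal O(\lambda)$ are the *line bundles*. A sheaf is *homogeneous* if it is isomorphic to $\mathcal L(V)$ with $\dim V<\infty$. We write $H^i(\mathcal F)=\operatorname{Ext}^i(\mathcal O,\mathcal F)$, and $\mathcal H^j(\mathcal E)$ for the cohomology sheaves of a complex $\mathcal E$.

The square of the antipode is inner in $U_q(\mathfrak p)$. So the two duals of a finite dimensional $P$-module $V$ are isomorphic, and we denote either by $V^\vee$. The exact functors $-\otimes V$ and $-\otimes V^\vee$ are adjoint on both sides.

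The next lemma is the fundamental theorem on Hopf modules, applied as in [BK1, §3].

**Lemma 3.2.** *Let $\mathcal F$ be a coherent sheaf with a locally finite left action of $U$ that commutes with $P$ and satisfies $u(am)=(u_1a)(u_2m)$. Then $\mathcal F\cong\mathcal L(\mathcal F^U)$, so $\mathcal F$ is homogeneous. The $U$-linear morphisms between such sheaves are induced by morphisms of $P$-modules.*

### 3.2.

We need the Borel–Weil–Bott theorem for induction from $P$. It follows from quantum Kempf vanishing [APW], [RH] by Demazure's rank one argument, since no nonzero integer has vanishing $q$-analogue.

**(BWB)** If $\mu+\rho$ is singular, then $R\operatorname{Ind}V_\mu=0$. If $w(\mu+\rho)$ is regular dominant, then $R\operatorname{Ind}V_\mu$ is $V(w(\mu+\rho)-\rho)$, placed in degree $\ell(w)\le d$.

Put $R=\bigoplus_{n\ge0}A_{n\kappa}$. The following is essentially contained in [BK1, §3] and [BK2, §3]. We include the argument in the form we need.

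**Proposition 3.3.** *Let $\mathcal F$ be coherent.*

1. *We have $H^i(\mathcal L(V))=R^i\operatorname{Ind}V$, and $H^i(\mathcal F)=0$ for $i>d$.*
2. *Each $H^i(\mathcal F)$ is finite dimensional. For $n\gg0$ the sheaf $\mathcal F(n\kappa)$ is globally generated and has no higher cohomology.*
3. *The ring $R$ is left noetherian. There is an exact functor $\pi$, with $\pi R(n)=\mathcal O(n\kappa)$, identifying $\operatorname{coh}X$ with finitely generated graded $R$-modules modulo finite dimensional ones. The module $\bigoplus_{n\ge0}H^0(\mathcal F(n\kappa))$ is finitely generated, and $\pi$ sends it to $\mathcal F$.*
4. *The category $D(X)$ is Hom-finite and Krull–Schmidt.*

*Proof.* 1) The forgetful functor from sheaves to $\mathcal O_q$-modules is exact and faithful. Its right adjoint takes values in cofree $P$-modules. Hence injective sheaves are injective $P$-modules, and $H^i(\mathcal F)=H^i(P,\mathcal F)$. This gives the first claim.

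The constants split off from $\mathcal O_q$ as a $P$-module. So $H^i(P,\mathcal F)$ is a summand of $H^i(P,\mathcal O_q\otimes\mathcal F)=R^i\operatorname{Ind}\mathcal F$. For $i>d$ this vanishes by (BWB), dévissage and passage to direct limits.

2) For dominant $\mu$, the evaluation map $\mathcal O\otimes H^0(\mathcal L(V_\mu))\to\mathcal L(V_\mu)$ is nonzero and $U$-linear. It is onto by Lemma 3.2, as $V_\mu$ is simple. If $\dim V<\infty$ and $n\gg0$, all composition factors of $V\otimes\mathbb C_{-n\kappa}$ are of this form. This proves the claim for homogeneous sheaves. Any coherent $\mathcal F$ is a quotient of $\mathcal L(V)$, for a finite dimensional $P$-submodule $V$ that generates it. Now use descending induction on $i$.

3) By 2), the twist by $\kappa$ is ample in the sense of Artin and Zhang, so [AZ, Theorem 4.5] applies.

4) Hom-finiteness follows from 2) by resolving with line bundles. Idempotents split in the bounded derived category of an abelian category. $\square$

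For a finite dimensional $P$-module $V$, Weyl's dimension formula now gives
$$\dim H^0(\mathcal L(V)(n\kappa))=e\,(\dim V)\,n^d+O(n^{d-1}),\qquad e=\prod_{\alpha\in\Phi^+\setminus\Phi_J}\frac{(\kappa,\alpha)}{(\rho,\alpha)}>0. \tag{3.1}$$

### 3.3.

**Proposition 3.4.** *Let $\mathcal E\in D(X)$ have homogeneous cohomology sheaves $\mathcal H^j(\mathcal E)=\mathcal L(W_j)$. Then $S\mathcal E$ is defined, and $\mathcal H^j(S\mathcal E[-d])\cong\mathcal L(\mathbb C_\kappa\otimes W_j)$.*

*Proof.* Put $\omega=\mathcal O(-\kappa)$. By (BWB), for $n\ge1$ the cohomology of $\mathcal O(-n\kappa)$ is $V((n-1)\kappa^*)$, placed in degree $d$. In particular $H^d(\omega)=\mathbb C$. Composition therefore gives a natural map
$$\operatorname{Hom}(\mathcal F,\omega[d])\to\operatorname{Hom}(\mathcal O,\mathcal F)^*,\qquad \mathcal F\in D(X). \tag{3.2}$$
We claim that it is bijective.

Multiplication $\mathcal O(-n\kappa)\otimes A_{(n-1)\kappa}\to\omega$ is onto and $U$-linear, and $H^d$ is right exact. So
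$$H^d(\mathcal O(-n\kappa))\otimes A_{(n-1)\kappa}\to\mathbb C$$
is a nonzero invariant pairing of simple modules. It is therefore perfect. Thus (3.2) is bijective for all shifts of $\mathcal O(-n\kappa)$, $n\geq 1$, the two sides being zero for all shifts but one.

Every coherent sheaf has a presentation by sums of these line bundles. Hence the left exact functors $\operatorname{Hom}(-,\omega)$ and $H^d(-)^*$ agree on $\operatorname{coh}X$. For $j>0$ the functors $\operatorname{Ext}^j(-,\omega)$ and $H^{d-j}(-)^*$ vanish on these line bundles, so they agree by dimension shifting. For $j<0$ both are zero. The claim for complexes follows by truncation.

By adjunction,
$$\operatorname{Hom}(\mathcal L(V),\mathcal F)^*=\operatorname{Hom}(\mathcal O,\mathcal F\otimes V^\vee)^*=\operatorname{Hom}(\mathcal F,\omega\otimes V[d]).$$
So $S\mathcal L(V)=\mathcal L(\mathbb C_\kappa\otimes V)[d]$. Finally apply Proposition 2.1 to the truncation triangles of $\mathcal E$. $\square$

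In particular, for coherent $\mathcal F$ and $n\gg0$ we have $\operatorname{Hom}(\mathcal F,\mathcal O(-n\kappa))=H^d(\mathcal F((n-1)\kappa))^*=0$. So the $\mathcal O(-n\kappa)$ form an ample sequence.

## 4. Derived equivalences

### 4.1.

Let $X'=X_{q'}(\mathfrak g',J')$ be a second quantum flag variety. Objects attached to it carry a prime.

**Theorem 4.1.** *Every equivalence $\Psi:D(X')\to D(X)$ is isomorphic to $\mathcal F\mapsto\Psi_0(\mathcal F)(\lambda)[m]$, where $m\in\mathbb Z$, $\lambda\in\Lambda_J$, and $\Psi_0:\operatorname{coh}X'\to\operatorname{coh}X$ is an equivalence. The functor $\Psi_0$ sends $\mathcal O'$ to $\mathcal O$ and induces a bijection between line bundles.*

We deduce this from the following proposition, which is proved in 4.2.

**Proposition 4.2.** *Let $\mathcal E\in D(X)$ satisfy $\operatorname{Hom}(\mathcal E,\mathcal E)=\mathbb C$ and $\operatorname{Hom}(\mathcal E,\mathcal E[1])=0$. Then every $\mathcal H^j(\mathcal E)$ is homogeneous.*

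*Proof of Theorem 4.1.*

*i) Line bundles go to shifted line bundles.* Let $L'$ be a line bundle on $X'$ and put $\mathcal E=\Psi L'$. By (BWB), Proposition 4.2 applies to $\mathcal E$, so $\mathcal H^j(\mathcal E)=\mathcal L(W_j)$. By Proposition 3.4, the complex $\mathcal E_n=S^n\mathcal E[-nd]$ has cohomology sheaves $\mathcal L(\mathbb C_{n\kappa}\otimes W_j)$. We have
$$\operatorname{Ext}^p(\mathcal H^i(\mathcal E_n),\mathcal H^j(\mathcal E))=H^p(\mathcal L(W_j\otimes W_i^\vee)(n\kappa)),$$
which vanishes for $p>0$ and $n\gg0$. The hyper-Ext spectral sequence then degenerates, and for $n\gg0$
$$\operatorname{Hom}(\mathcal E_n,\mathcal E[s])\cong\bigoplus_{j-i=s}H^0(\mathcal L(W_j\otimes W_i^\vee)(n\kappa)). \tag{4.1}$$

On the other hand, $\Psi$ commutes with $S$, so the left side is $H^{s+n(d-d')}(\mathcal O'(n\kappa'))$. This is nonzero for exactly one $s$, namely $s=n(d'-d)$. By (3.1) the right side is nonzero for $s=0$, and also for $s=j-i$ whenever $W_i$ and $W_j$ are both nonzero. Hence $d=d'$, and exactly one $W_j$ is nonzero.

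Let $r$ be its dimension. Comparing leading terms in (4.1) gives $e'=r^2e$. The same argument for $\Psi^{-1}$ gives $e=r'^2e'$ for a positive integer $r'$. Thus $r=1$, and
$$\Psi\mathcal O'(\lambda)\cong\mathcal O(\varphi\lambda)[m(\lambda)]$$
for a bijection $\varphi$ of lattices and integers $m(\lambda)$.

*ii) The shift is constant.* Commutation with $S$ gives $\Psi\mathcal O'(\mu-n\kappa')\cong\mathcal O(\varphi\mu-n\kappa)[m(\mu)]$. For $n\gg0$ we get
$$0\ne\operatorname{Hom}(\mathcal O'(\mu-n\kappa'),\mathcal O'(\lambda))=H^{m(\lambda)-m(\mu)}(\mathcal O(\varphi\lambda-\varphi\mu+n\kappa)).$$
So $m(\lambda)=m(\mu)$. After a shift and a twist we may assume that $m=0$ and $\varphi(0)=0$. Then $\Psi\mathcal O'(-n\kappa')\cong\mathcal O(-n\kappa)$ for all $n\ge0$.

*iii) Conclusion.* By Proposition 3.3, a complex $\mathcal F$ is a sheaf if and only if $\operatorname{Hom}(\mathcal O(-n\kappa),\mathcal F[j])=0$ for all $j\ne0$ and $n\gg0$. Hence $\Psi$ restricts to an equivalence $\Psi_0$ of abelian categories. By Proposition 2.2, $\Psi$ is isomorphic to the functor induced by $\Psi_0$. $\square$

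### 4.2.

*Proof of Proposition 4.2.*

*i) A free model.* We use truncated derived sections, as in [O]. Let $\mathcal I$ be a bounded below injective resolution of $\mathcal E$, and put $C=\bigoplus_{n\ge0}H^0(\mathcal I(n\kappa))$. This is a complex of graded $R$-modules. By Proposition 3.3 its cohomology is bounded and finitely generated. In large degrees $H^j(C)$ agrees with $\bigoplus_nH^0(\mathcal H^j(\mathcal E)(n\kappa))$.

Choose a quasi-isomorphism $M\to C$, where $(M,\delta)$ is a bounded above complex of finitely generated free graded modules with generators in degrees $\geq0$. Then $\pi M\to\mathcal I$ is a quasi-isomorphism, and
$$\operatorname{Hom}^\bullet_R(M,M)\simeq\operatorname{Hom}_R^\bullet(M,C)=\operatorname{Hom}^\bullet(\pi M,\mathcal I).$$
All maps below preserve the grading by $n$. The hypothesis on $\mathcal E$ becomes:

$(*)$ Every $R$-linear chain map $M\to M[1]$ is null-homotopic. Every $R$-linear chain map $M\to M$ is homotopic to a scalar.

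*ii) Weights.* Choose an injective homomorphism $h:\Lambda\to\mathbb C$. Let $\partial$ be the derivation of $R$ that multiplies vectors of weight $\mu$ by $h(\mu)$. Choose homogeneous bases of the terms of $M$, and let $\partial_0$ act on coefficients by $\partial$.

The map $[\delta,\partial_0]$ is an $R$-linear chain map $M\to M[1]$. By $(*)$ it equals $[\delta,s]$ with $s$ an $R$-linear map of cohomological degree zero. Then $\partial_M=\partial_0-s$ commutes with $\delta$, and
$$\partial_M(am)=\partial(a)m+a\,\partial_M(m).$$

Each $M^j_n$ is finite dimensional, so $M$ is the sum of the generalized eigenspaces $M\langle z\rangle$ of $\partial_M$. A vector of weight $\mu$ in $R$ maps $M\langle z\rangle$ into $M\langle z+h(\mu)\rangle$. Choose representatives $z_0$ of the cosets of $h(\Lambda)$ in $\mathbb C$, and give $M\langle z_0+h(\mu)\rangle$ weight $\mu$.

Now $M$ is a complex of $\Lambda$-graded $R$-modules. Since $R$ is connected, its terms have bases that are homogeneous for both gradings. Let $K_i$ act on weight $\mu$ by $q^{(\alpha_i,\mu)}$. Taking weight components in $(*)$ shows that homotopies can be chosen homogeneous. It also shows that an $R$-linear chain endomorphism of nonzero weight is null-homotopic.

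*iii) Chevalley generators.* For a basis element $b$ and $a\in R$, put
$$e_i(ab)=E_i(a)b,\qquad f_i(ab)=F_i(a)K_i^{-1}b.$$
These operators have weights $\pm\alpha_i$. For all $m\in M$ they satisfy
$$e_i(am)=E_i(a)m+K_i(a)e_i(m),\qquad f_i(am)=F_i(a)K_i^{-1}(m)+af_i(m). \tag{4.2}$$

It follows that $K_i^{-1}[\delta,e_i]$ and $[\delta,f_i]$ are $R$-linear chain maps $M\to M[1]$. Write them as $[\delta,s_i]$ and $[\delta,s_i']$, with $s_i,s_i'$ $R$-linear of weights $\pm\alpha_i$. Replace $e_i$ by $e_i-K_is_i$ and $f_i$ by $f_i-s_i'$. The new operators still satisfy (4.2), and they commute with $\delta$.

*iv) Relations.* Let $\widetilde U$ be the Hopf algebra with the generators and coproduct of $U$, subject only to the weight relations. By iii) it acts on the complex $M$, and $u(am)=(u_1a)(u_2m)$.

Let $x\in\widetilde U$ be a Serre element, or one of the elements
$$[E_i,F_j]-\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.$$
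Then $\Delta x=x\otimes g'+g\otimes x$ with $g,g'$ grouplike. For the Serre elements this is [Ja, Lemma 4.10]. For the others a direct computation gives $g=K_i$ and $g'=K_j^{-1}$.

Since $x$ kills $R$, the operator $g^{-1}x$ is an $R$-linear chain endomorphism of $M$. It therefore acts on $H^\bullet(M)$ by a scalar, and by zero if $x$ has nonzero weight. So all relations of $U$ hold on $H^\bullet(M)$, except that
$$[e_i,f_i]=\frac{\beta_iK_i-K_i^{-1}}{q_i-q_i^{-1}}$$
for some scalars $\beta_i$.

The nonzero space $H^\bullet(M)$ is a sum of finite dimensional $\widetilde U$-modules. Choose a weight vector $v\ne0$ with $f_iv=0$, and write $K_iv=q_i^{l}v$. Let $p\ge1$ be minimal with $e_i^pv=0$. Expanding $f_ie_i^pv=0$ gives
$$\sum_{s=0}^{p-1}\big(\beta_iq_i^{l+2s}-q_i^{-l-2s}\big)=0 .$$
As $q$ is not a root of unity, $\beta_i=q_i^{2t_i}$ with $t_i=1-l-p$.

Shift all weights by $\sum t_i\omega_i$, which multiplies $K_i$ by $q_i^{t_i}$, and replace $f_i$ by $q_i^{-t_i}f_i$. This preserves (4.2), and now all relations of $U$ hold. Thus each $H^j(M)$ is a graded $R$-module with a compatible type 1 action of $U$.

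*v) Back to sheaves.* As $R$ is noetherian, there is a $U$-linear presentation
$$R\otimes Z_1\to R\otimes Z_0\to H^j(M)\to0,$$
where $Z_0,Z_1$ are finite dimensional graded $U$-modules and $U$ acts diagonally. The sheaf $\pi(R\otimes Z_i)$ is a sum of sheaves $\mathcal O(-n\kappa)\otimes Z$, with $P$ acting trivially on $Z$. The diagonal action of $U$ on it is as in Lemma 3.2.

The map between these two sheaves is the $\mathcal O_q$-linear extension of a $U$-linear map $Z_1\to R\otimes Z_0$, so it is $U$-linear. Its cokernel is $\pi H^j(M)=\mathcal H^j(\mathcal E)$, which is therefore homogeneous by Lemma 3.2. $\square$

## 5. Dependence on $q$

### 5.1.

From now on $\mathfrak g$ and $\mathfrak g'$ are simple of rank at least two. Put $k=2$ if $\mathfrak g$ has type $B_n$ with $n\ge2$, and $k=1$ otherwise. Define $k'$ in the same way. All inner products of roots of $\mathfrak g$ are divisible by $k$.

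**Theorem 5.1.**

1. *If $D(X_{q'}(\mathfrak g',J'))\simeq D(X_q(\mathfrak g,J))$, then $q'^{\,k'}=q^{\pm k}$.*
2. *If $q'^{\,k}=q^{\pm k}$, then $\operatorname{coh}X_{q'}(\mathfrak g,J)\simeq\operatorname{coh}X_q(\mathfrak g,J)$.*

We first describe the full subcategory $\mathcal A=\mathcal A_q(\mathfrak g,J)$ of line bundles, whose objects we identify with $\Lambda_J$. We have $\operatorname{Hom}(\mu,\mu+\lambda)=A_\lambda$, acting by right multiplication, if $\lambda$ is dominant. Otherwise this space is zero. We write composition from left to right.

### 5.2.

Let $U^+$ be generated by the $E_i$. Put $N^\beta=(U^+_\beta)^*$ and $N=\bigoplus_{\beta\in Q_+}N^\beta$. For $x\in U^+$ write $\Delta x=\sum x'K_{|x''|}\otimes x''$, where $|x''|$ is the weight of $x''$. For $a\in N^\beta$ and $b\in N^\gamma$ define
$$(ab)(x)=q^{-(\beta,\gamma)}\sum a(x')b(x''),\qquad (\partial_ia)(x)=a(E_ix).$$
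Then
$$\partial_i(ab)=q^{-(\alpha_i,\gamma)}(\partial_ia)b+a\,\partial_ib. \tag{5.1}$$
Let $x_j\in N^{\alpha_j}$ be dual to $E_j$. Only the constants are killed by all the $\partial_i$.

By nondegeneracy of the Drinfeld pairing [Ja, Chapter 8], the $x_j$ generate $N$, and $x_j\mapsto E_j$ identifies the algebra $N$ with $U^+$. Moreover $N$ is the quotient of the free algebra on the $x_j$ by the largest proper graded ideal stable under the $\partial_i$. So $N$ and the $\partial_i$ depend only on the matrix $(q^{(\alpha_i,\alpha_j)})$.

For $\lambda=\sum\lambda_i\omega_i\in\Lambda_+$ put
$$N_\lambda=\{a\in N:\ \partial_i^{\lambda_i+1}a=0\text{ for all }i\}.$$

**Lemma 5.2.** *The category $\mathcal A$ is isomorphic to the category with objects $\Lambda_J$, in which $\operatorname{Hom}(\mu,\mu+\lambda)=N_\lambda$ for dominant $\lambda$, the other Hom spaces are zero, and composition is the product of $N$.*

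*Proof.* The annihilator of $f_\lambda$ in $U^+$ is $\sum E_i^{\lambda_i+1}U^+$. So restriction to $U^+$ is a bijection $A_\lambda\to N_\lambda$, written $a\mapsto\bar a$. It maps weight $\lambda-\beta$ to degree $\beta$, and $c_\lambda$ to $1$. If $a\in A_\lambda$ and $b$ is a weight vector in $A$ with $\bar b\in N^\gamma$, the formula for $\Delta x$ gives
$$\overline{ab}=q^{(\lambda,\gamma)}\,\bar a\,\bar b. \tag{5.2}$$
Now send $a\in\operatorname{Hom}(\mu,\mu+\lambda)$, with $\bar a\in N^\beta$, to $q^{(\mu,\beta)}\bar a$. By (5.2) this respects composition. $\square$

### 5.3.

Graded $R$-modules are the contravariant linear functors on the full subcategory of $\mathcal A$ with objects $\mathbb Z\kappa$. So an isomorphism $\mathcal A'\to\mathcal A$, given on objects by a lattice isomorphism with $\kappa'\mapsto\kappa$, extends to an equivalence $\operatorname{coh}X'\to\operatorname{coh}X$. We need four kinds of such isomorphisms.

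a) An element $t\in T=\operatorname{Hom}(Q,\mathbb C^\times)$ acts on $N^\beta$ by $t(\beta)$. This gives an automorphism of $\mathcal A$.

b) A diagram automorphism $\sigma\in\Sigma$ permutes the $x_i$. It gives $\mathcal A_q(\mathfrak g,J)\cong\mathcal A_q(\mathfrak g,\sigma J)$.

c) In type $B_n$ the matrix $(q^{(\alpha_i,\alpha_j)})$ is unchanged by $q\mapsto-q$. Hence $\mathcal A_q(\mathfrak g,J)\cong\mathcal A_{-q}(\mathfrak g,J)$.

d) There is an isomorphism $\theta:\mathcal A_{q^{-1}}(\mathfrak g,J^*)\to\mathcal A_q(\mathfrak g,J)$, where $J^*=-w_0J$. It acts on objects by $\lambda\mapsto\lambda^*$. It negates the weights of morphisms, so it sends highest weight vectors to lowest weight vectors.

To construct $\theta$, note that
$$E_i\mapsto F_iK_i,\qquad F_i\mapsto K_i^{-1}E_i,\qquad K_i\mapsto K_i$$
defines a Hopf algebra isomorphism $U_{q^{-1}}\to U_q$. Under it $A_\lambda$ becomes simple of highest weight $\lambda^*$.

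Let $z_\lambda$ be the lowest weight vector obtained from $c_\lambda$ by applying maximal divided powers of the $F_i$ along a fixed reduced word for $w_0$. If $a,b$ are killed by $E_i$ and have $i$-weights $m,n$, then
$$F_i^{(m+n)}(ab)=F_i^{(m)}(a)\,F_i^{(n)}(b).$$
Hence $z_\lambda z_\mu=z_{\lambda+\mu}$. The $U_{q^{-1}}$-linear maps with $c_{\lambda^*}\mapsto z_\lambda$ are then multiplicative, because the highest component of a tensor product has multiplicity one. They define $\theta$.

### 5.4.

*Proof of Theorem 5.1.* Part 2) follows from b), c) and d), since $-w_0$ is a diagram automorphism.

For 1), Theorem 4.1 gives an isomorphism $\psi:\mathcal A'\to\mathcal A$ fixing the object $0$. Let $\psi_{\mu,\lambda}:N'_\lambda\to N$ be its action on $\operatorname{Hom}(\mu,\mu+\lambda)$. Put
$$N'_{J'}=\bigcup_{\lambda\in\Lambda'_{J'}\cap\Lambda'_+}N'_\lambda=\bigcap_{j\in J'}\ker\partial'_j .$$
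For $a\in N'_\lambda$ define
$$f(a)=\psi_{0,\lambda}(a)\,\psi_{0,\lambda}(1)^{-1}\in\operatorname{Frac}N .$$
Composing with the morphisms $1$ shows that this is independent of $\lambda$. It also shows that
$$f(b)=\psi_{0,\lambda}(1)\,\psi_{\lambda,\mu}(b)\,\psi_{0,\lambda+\mu}(1)^{-1}\qquad\text{for }b\in N'_\mu .$$
So $f(a)f(b)=f(ab)$, and $f$ is an embedding of algebras $N'_{J'}\to\operatorname{Frac}N$.

We now argue as in [AD]. Suppose $ab=tba$, with $a,b$ nonzero in $\operatorname{Frac}N$ and $t\in\mathbb C$. We claim that $t\in q^{k\mathbb Z}$. The De Concini–Kac filtration [DK] of $N\cong U^+$ has as associated graded algebra a quantum affine space with parameters $q^{\pm(\beta,\gamma)}$, where $\beta,\gamma\in\Phi^+$. Taking leading terms extends to a homomorphism from $(\operatorname{Frac}N)^\times$ to the group of monomials of the corresponding quantum torus. Commutators in that group lie in $q^{k\mathbb Z}$, which proves the claim.

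Next choose a reduced word for the longest element of $W'$ that begins with a word for the longest element of $W'_{J'}$. For the appropriate choice of braid operators, the root vectors attached to $\Phi'^+\setminus\Phi'_{J'}$ are killed by all $\partial'_j$ with $j\in J'$ [L, 38.1.6]. They generate a subalgebra of $N'_{J'}$ isomorphic to a quantum Schubert cell algebra. By Cauchon's theorem [Ca], [MC], its skew field of fractions contains nonzero elements $y_\beta$, indexed by these roots, with
$$y_\beta y_\gamma=q'^{\,\pm(\beta,\gamma)}y_\gamma y_\beta\qquad(\beta\ne\gamma).$$

Two distinct roots in this set have inner product $k'$, as follows. Let $i\notin J'$ and let $j$ be adjacent to $i$.

- In the simply laced types, take $\alpha_i$ and $\alpha_i+\alpha_j$.
- In type $B_n$, take $\alpha_i$ and $s_i\alpha_j$.
- In types $C_n$ ($n\ge3$), $F_4$ and $G_2$, let $\gamma$ be the highest short root and $\alpha_l$ the simple root with $(\gamma,\alpha_l)=1$. The coefficient of $\alpha_l$ in $\gamma$ is $2$. So $\gamma$ and $\gamma-\alpha_l$ both involve every simple root, and their inner product is $1$.

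Extending $f$ to fractions, we get $q'^{\,k'}\in q^{k\mathbb Z}$. By symmetry $q^k\in q'^{\,k'\mathbb Z}$. Both groups are infinite cyclic, so $q'^{\,k'}=q^{\pm k}$. $\square$

## 6. The full flag variety

### 6.1.

In this section $J$ and $J'$ are empty, and $\mathfrak g,\mathfrak g'$ are still simple of rank at least two.

**Theorem 6.1.**

1. *We have $D(X')\simeq D(X)$ if and only if $\mathfrak g'\cong\mathfrak g$ and $q'^{\,k}=q^{\pm k}$.*
2. *The group of isomorphism classes of autoequivalences of $D(X)$ is $\mathbb Z\times((\Lambda\times T)\rtimes\Sigma)$. The factors act by shifts, by line bundle twists, and as in 5.3 a) and b).*

The main step is to show that the grading of $\mathcal A$ by $Q$ is intrinsic.

A *derivation* of $\mathcal A$ is a family of endomorphisms of its Hom spaces satisfying the Leibniz rule. It is *inner* if it multiplies $\operatorname{Hom}(\mu,\nu)$ by $g(\nu)-g(\mu)$, for some function $g$. Similarly, an automorphism is inner if it multiplies $\operatorname{Hom}(\mu,\nu)$ by $g(\nu)/g(\mu)$. The inner automorphisms are exactly those isomorphic to the identity functor. For $h\in\operatorname{Hom}(Q,\mathbb C)$, let $D_h$ be the derivation that multiplies elements of degree $\beta$ by $h(\beta)$.

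**Lemma 6.2.** *Every derivation of $\mathcal A$ is the sum of some $D_h$ and an inner derivation.*

*Proof.* The Hom spaces are finite dimensional and $Q$-graded, and the homogeneous components of a derivation are derivations. Let $D$ be homogeneous of degree $\gamma$.

We make a preliminary observation. Suppose that $D$ kills the element $1$ of every nonzero Hom space. Then $D$ commutes with composition by these elements on either side. So it is induced by one derivation of $N=\bigcup N_\lambda$, which preserves every $N_\lambda$.

Suppose $\gamma\notin Q_+$. Then $N^\gamma=0$, so the observation applies. A nonconstant homogeneous element of $N_{\omega_j}$ is not killed by $\partial_j$, so its degree lies in $\alpha_j+Q_+$. Since $x_j\in N_{\omega_j}$, we get $Dx_j=0$ unless $\gamma=-\alpha_j$. In that case $Dx_j=c$ is a constant and $D$ kills the other generators.

Let $l$ be adjacent to $j$, and put $n=1-a_{jl}\ge2$. Let $\xi$ and $\eta$ denote left and right multiplication by $x_j$. The Serre relation reads
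$$p(\xi,\eta)\,x_l=0,\qquad p=\prod_{s=0}^{n-1}\big(\xi-q_j^{\,n-1-2s}\eta\big).$$
Applying $D$ gives $c\,(p_\xi+p_\eta)\,x_l=0$, where the subscripts denote partial derivatives. The elements $x_j^ax_lx_j^b$ with $a+b=n-1$ are linearly independent. Also $p_\xi+p_\eta\neq0$, since $p$ has distinct linear factors and so is not a multiple of $(\xi-\eta)^n$. Thus $c=0$ and $D=0$.

If $\gamma\in Q_+\setminus\{0\}$, then $\theta^{-1}D\theta$ is a derivation of $\mathcal A_{q^{-1}}$ of degree $-\gamma$. So again $D=0$.

If $\gamma=0$, then $D$ multiplies $1\in\operatorname{Hom}(\mu,\nu)$ by a scalar that is additive under composition. Since any two objects have a common lower bound, this scalar has the form $g(\nu)-g(\mu)$. After subtracting an inner derivation, the observation applies. We obtain a derivation of $N$ of degree zero, and this is some $D_h$. $\square$

**Lemma 6.3.** *Let $y\in N_{\omega_i}$ be homogeneous and nonconstant, with $yx_j\in\mathbb Cx_jy$ for all $j$. Then $y$ corresponds to a lowest weight vector of $A_{\omega_i}$.*

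*Proof.* Write $y=\bar b$, of degree $\beta$, and put $c=c_{\omega_j}$. By (5.2),
$$cb=q^{(\omega_j,\beta)}bc,\qquad cF_j(b)=q^{(\omega_j,\beta)}q_jF_j(b)c.$$
Applying $F_j$ to the first identity and using the second, we get
$$q^{(\omega_j,\beta)}(q_j-q_j^{-1})F_j(b)\,c=q^{(\omega_j,\beta)}\,b\,F_j(c)-F_j(c)\,K_j^{-1}(b).$$
Since $\overline{F_jc}\in\mathbb Cx_j$, it follows that $\overline{F_jb}$ is a linear combination of $yx_j$ and $x_jy$. By hypothesis it is thus a multiple of $x_jy$.

However, $x_jy\notin N_{\omega_i}$. Indeed, (5.1) gives
$$\partial_j(x_jy)=q^{-(\alpha_j,\beta)}y\neq0\quad(j\ne i),\qquad \partial_i^2(x_iy)=q^{-(\alpha_i,\beta)}(1+q_i^2)\,\partial_iy\neq0 .$$
Hence $F_jb=0$ for every $j$. $\square$

### 6.2.

*Proof of Theorem 6.1.* Let $\Psi:D(X')\to D(X)$ be an equivalence. By Theorem 4.1, after a shift and a twist it restricts to an isomorphism $\psi:\mathcal A'\to\mathcal A$. On objects this is a bijection $\varphi$ with $\varphi(0)=0$.

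*i) Objects.* Order the objects by $\mu\le\nu$ if $\operatorname{Hom}(\mu,\nu)\neq0$. The covering relations are $\mu<\mu+\omega_i$. Hence
$$\varphi(\mu+\omega'_i)=\varphi(\mu)+\omega_{\sigma_\mu(i)}$$
for bijections $\sigma_\mu:I'\to I$. The intervals $[\mu,\mu+\omega'_i+\omega'_j]$ with $i\ne j$ are squares. So $\sigma_{\mu+\omega'_j}$ agrees with $\sigma_\mu$ away from $j$, and therefore at $j$ too. Thus $\sigma=\sigma_\mu$ is constant. We use it to identify $I'$ with $I$, so that $\varphi$ is the identity.

*ii) The images of the elements $1$.* By Lemma 6.2, homogeneous morphisms of $\mathcal A'$ are eigenvectors of all the derivations $\psi^{-1}D_h\psi$. So $\psi$ takes homogeneous morphisms to homogeneous morphisms.

Put $y_{\mu,i}=\psi_{\mu,\omega_i}(1)$. Applying $\psi$ to $1\cdot a=a\cdot1$, for $a\in N'_\lambda$, gives
$$y_{\mu,i}N_\lambda=N_\lambda\,y_{\mu+\lambda,i}.$$
Comparing components of lowest degree shows that the line $\mathbb Cy_{\mu,i}$ does not depend on $\mu$. Let $y_i$ span it. Taking $\lambda=\omega_j$ we find $y_ix_j\in\mathbb Cx_jy_i$. By Lemma 6.3, $y_i$ has weight $\omega_i$ or $w_0\omega_i$ as a vector of $A_{\omega_i}$.

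The same alternative holds for all $i$. To see this, let $h'$ take the value $1$ on all simple roots. By Lemma 6.2, $\psi D_{h'}\psi^{-1}$ is $D_h$ plus an inner derivation, for some $h$. On $N'_{\omega_i}$ the smallest eigenvalue of $D_{h'}$ has eigenspace $\mathbb C\cdot1$. Hence $\operatorname{Re}h$ attains its maximum on the weights of $V(\omega_i)$ only at the weight of $y_i$.

Choose $w\in W$ such that $w^{-1}\operatorname{Re}h$ is dominant. Then $y_i$ has weight $w\omega_i$ for every $i$. If $w\omega_i=\omega_i$ for one $i$, then $\omega_j-w\omega_j$ does not involve $\alpha_i$ for any $j$. But $\omega_j-w_0\omega_j$ involves every simple root, as $\mathfrak g$ is simple. So in this case $w\omega_j=\omega_j$ for all $j$.

*iii) The case where all $y_i$ are constant.* After an inner automorphism, $\psi$ fixes all the elements $1$. It is then induced by an algebra isomorphism $N'\to N$ taking each $N'_\lambda$ onto $N_\lambda$.

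The elements $\psi(x'_j)$ are homogeneous, with degrees in $\alpha_j+Q_+$, and they generate $N$. Hence $\psi(x'_j)=t_jx_j$ for nonzero scalars $t_j$.

For $j\neq l$, the number $1-a_{jl}$ is the least $n$ for which the elements $x_j^ax_lx_j^b$ with $a+b=n$ are linearly dependent. So $\sigma$ is an isomorphism of Cartan matrices. Furthermore, by (5.1), the element $x_jx_l-tx_lx_j$ lies in $N_{\omega_j}$ exactly when $t=q^{(\alpha_j,\alpha_l)}$. Therefore
$$q'^{\,(\alpha_j,\alpha_l)}=q^{(\alpha_j,\alpha_l)}\qquad(j\ne l). \tag{6.1}$$

*iv) Conclusion.* If the $y_i$ are all lowest weight vectors, then iii) applies to $\theta^{-1}\psi:\mathcal A'\to\mathcal A_{q^{-1}}$. In either case $\mathfrak g'\cong\mathfrak g$. Together with Theorem 5.1 this proves 1).

Now let $X'=X$. In the lowest weight case, (6.1) for $\theta^{-1}\psi$ would give $q^{2(\alpha_j,\alpha_l)}=1$ for adjacent $j,l$, which is impossible. So, up to an inner automorphism, $\psi$ lies in $T\rtimes\Sigma$. The elements of $T\rtimes\Sigma$ fix all the elements $1$, so none of them is inner except the identity.

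By Proposition 2.2, an autoequivalence that preserves line bundles is determined up to isomorphism by its restriction to $\mathcal A$. Hence every autoequivalence of $D(X)$ is uniquely a product of a shift, a twist by some $\nu\in\Lambda$, and an element of $T\rtimes\Sigma$.

In the model of Lemma 5.2, the twist by $\nu$ translates objects by $\nu$ and multiplies morphisms of degree $\beta$ by $q^{(\nu,\beta)}$. It therefore commutes with $T$, and $\sigma\in\Sigma$ conjugates it to the twist by $\sigma\nu$. Shifts are central. This proves 2). $\square$

**Remark 6.4.** The rank hypothesis is necessary. For $\mathfrak g=\mathfrak{sl}_2$ we have $N=\mathbb C[x]$, and $N_{n\omega}$ consists of the polynomials of degree at most $n$. So $X$ is the ordinary projective line for every $q$.
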